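# Sequential and subsequential bijections between regular languages

Claude

*Autonomous unpublished manuscript*

## Introduction

A classical way to compare two regular languages is to ask whether a finite transducer maps the first bijectively onto the second. The answer depends on the kind of transducer. Non-deterministic one-way transducers define the *rational* functions. Deterministic ones define the *subsequential* functions if they may append a word when the input ends, and the *sequential* functions, or gsm mappings, if they may not.

The rational case was settled by Maurer and Nivat [MN80]: two infinite regular languages are in rational bijection exactly when both grow exponentially, or both grow polynomially with the same degree. For sequential functions, McNaughton [McN71], continuing work of Ginsburg and Hibbard [GH64], showed that the existence of a *surjection* is decidable. Less is known about bijections. Choffrut [Cho94] treated the case of two free monoids. Prieur, Choffrut and Latteux [PCL97] gave a condition under which a regular language is the image of some free monoid by a sequential bijection. To our knowledge, the problem for two arbitrary regular languages has remained open for both deterministic models.

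**Our contribution:** We solve the problem for both models, and the two answers differ.

A subsequential bijection from an infinite regular language onto another exists if and only if there is a continuous finite-to-one surjection from the adherence of the first onto that of the second (Theorem 2.7). We translate this into a criterion on the automata, and show that the decision problem is NP-complete for deterministic automata (Theorem 2.8). The closest earlier use of this topology is by Head [Hea86], who decided whether two adherences are homeomorphic.

The existence of a sequential bijection is undecidable, even for prefix-closed languages (Theorem 3.5). The same holds for every class of maps that contains the sequential functions and whose members preserve the prefix order.

## 1 Languages, transducers and ends

### 1.1 Words and transducers

We write $u\le v$ when $u$ is a prefix of $v$, and $\mathrm{Pref}(X)$ for the set of prefixes of words of $X$. The *distance* between two words is $\|u,v\|=|u|+|v|-2|w|$, where $w$ is their longest common prefix.

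A *transducer* is a deterministic, possibly incomplete, finite automaton with an initial output word, an output word on each transition, and a terminal output word on each final state. We denote by $\mathrm{out}(u)$ the initial output followed by the outputs of the transitions reading $u$. An accepted word $u$ is mapped to $\mathrm{out}(u)$ followed by the terminal output. The functions so defined are *subsequential*. They are *sequential* if the initial and terminal outputs are empty.

Subsequential functions are closed under composition and under restriction to a regular language. We write $X\succeq Y$ if there is a subsequential bijection from $X$ onto $Y$. This relation is transitive. If one of the languages is finite, it just says that they have the same cardinality.

A function is *rational* if its graph is a rational set of pairs of words. It is *bounded-to-one* if its fibres have bounded size. It has *bounded variation* if for every $k$ there is $K$ such that $\|u,v\|\le k$ implies $\|f(u),f(v)\|\le K$ for all $u,v$ in its domain. We use two classical results, see [Ber79, Chapter IV].

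* **Choffrut's theorem** [Cho79]. A rational function with bounded variation is subsequential.
* **The cross-section theorem** [Eil74]. If $h$ is a rational function and $X$ is a regular subset of its domain, then $h$ maps some regular subset of $X$ bijectively onto $h(X)$.

### 1.2 Components and degrees

Unless stated otherwise, a regular language comes with a trim deterministic automaton. A *component* is a strongly connected component that contains a cycle. It is *thin* if it is a single simple cycle, and *fat* otherwise. A *chain* from a state $p$ is a sequence of distinct components, the first reachable from $p$ and each of the others reachable from its predecessor. The first may contain $p$.

The *degree* $\deg p$ is $\infty$ if a fat component is reachable from $p$. Otherwise it is the maximal length of a chain from $p$. The number of words of length at most $n$ accepted from $p$ is exponential in the first case and $\Theta(n^{\deg p})$ in the second [SYZS92]. Hence the degree $\deg X$ of the initial state depends only on $X$ and is monotone under inclusion. We set $\deg\varnothing=0$. A component of finite degree $d$ begins a chain with degrees $d,d-1,\dots,1$.

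For an integer $d\ge1$, a *$d$-chain* is a chain whose last component has degree $d$. We set $\rho_d(p)=\infty$ if some $d$-chain from $p$ contains a fat component. Otherwise $\rho_d(p)$ is the maximal length of a $d$-chain from $p$, or $0$ if there is none. We write $\rho_d(X)$ for the value at the initial state. Both $\deg$ and $\rho_d$ are constant on each component.

**Example 1.1.** Let $B=\{0,1\}^*$. The languages $B$, $B\cup a^*$ and $Ba^*$ all have degree $\infty$. Their values of $\rho_1$ are $0$, $1$ and $\infty$.

### 1.3 Ends

An *end* of $X$ is an infinite word whose finite prefixes all belong to $\mathrm{Pref}(X)$. The ends form a compact space $\partial X$, the *adherence* of $X$ [BN80]. It is non-empty exactly when $X$ is infinite.

The run of an end $\xi$ eventually stays in one component. We say that $\xi$ *lies in* this component, whose values define $\deg\xi$ and $\rho_d(\xi)$. For infinite $X$, the maxima of these values over all ends are $\deg X$ and $\rho_d(X)$.

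For a closed set $F$, let $F'$ be the set of its non-isolated points, and let $F^{(k)}$ be the $k$-th iterate of this operation. Let $E_d(X)$ be the closure of the set of ends of degree $d$.

**Lemma 1.2.** *Let $\xi\in\partial X$ and $k\ge1$. Then $\deg\xi\ge k$ if and only if $\xi\in(\partial X)^{(k-1)}$, and $\rho_d(\xi)\ge k$ if and only if $\xi\in E_d(X)^{(k-1)}$.*

*Proof:* Let $\xi$ lie in $C$. The case $k=1$ holds because $\deg\xi\ge1$, and because $\xi\in E_d(X)$ exactly when a component of degree $d$ is reachable from $C$.

Let $\nu$ be $\deg$ or $\rho_d$. For the induction step, we show that $\xi$ is a limit of other ends with $\nu\ge k$ if and only if $\nu(C)\ge k+1$. The other ends close to $\xi$ lie in components reachable from $C$, excluding $C$ itself when it is thin. Each of these components contains such ends arbitrarily close to $\xi$. If $C$ is thin, one of them has $\nu\ge k$ exactly when $\nu(C)\ge k+1$. If $C$ is fat, then either $\nu(C)=\infty$, or $\nu$ vanishes on all of them. □

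## 2 Subsequential bijections

In this chapter $X$ and $Y$ are infinite regular languages. We first derive a necessary condition for $X\succeq Y$. To prove it sufficient, we map a suitable part of $X$ onto $Y$ and then absorb the remaining words.

### 2.1 A necessary condition

Let $f:X\to Y$ be a subsequential bijection, given by a trim transducer. Injectivity implies that every cycle has a non-empty output. It also implies:

$$\text{a word }u\in\mathrm{Pref}(X)\text{ is determined by }\mathrm{out}(u)\text{ and the state it reaches.}\tag{1}$$

For an end $\xi$, let $\bar f(\xi)$ be the infinite word that is the limit of $\mathrm{out}(u)$ over the prefixes $u$ of $\xi$.

**Proposition 2.1.** *The map $\bar f:\partial X\to\partial Y$ is continuous, surjective and finite-to-one.*

*Proof:* Continuity is clear. Let $\eta\in\partial Y$, and take distinct words $y_n\in Y$ converging to $\eta$. A subsequence of the words $f^{-1}(y_n)$ converges to an end $\xi$, and $\bar f(\xi)=\eta$.

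Let $\xi_1,\dots,\xi_s$ be distinct preimages of $\eta$. Let $u_i$ be the shortest prefix of $\xi_i$ with $|\mathrm{out}(u_i)|\ge n$. For large $n$ these words are distinct. Their outputs are prefixes of $\eta$ with length in $[n,n+K)$, where $K$ is the maximal output length of a transition. By (1), $s$ is at most $K$ times the number of states. □

Call $d$ *critical* if $0<\rho_d(X)=\rho_d(Y)<\infty$. For such $d$, let
$$M_d(X)=\{\xi\in\partial X\mid\rho_d(\xi)=\rho_d(X)\}.$$
Let $M(X)$ be the union of these sets over all critical $d$. Define $M_d(Y)$ and $M(Y)$ in the same way. All these sets are finite, because their ends lie in thin components that cannot be reached from any other component.

The *criterion* consists of two conditions.

* **(C1)** $\deg X=\deg Y$, and $\rho_d(X)\ge\rho_d(Y)$ for all $d\ge1$.
* **(C2)** There is a partial map $\mu:M(X)\to M(Y)$ such that $M_d(Y)\subseteq\mu(M_d(X))$ for every critical $d$.

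**Proposition 2.2.** *If there is a continuous finite-to-one surjection $\varphi:\partial X\to\partial Y$, then the criterion holds.*

*Proof:* For closed $F\subseteq\partial X$ we have $\varphi(F')=\varphi(F)'$. The inclusion from left to right uses the finiteness of the fibres, and the other uses compactness. Iterating from $F=\partial X$ and applying Lemma 1.2, we get
$$\deg\eta=\max\{\deg\xi\mid\varphi(\xi)=\eta\}\qquad(\eta\in\partial Y).$$
Hence $\deg X=\deg Y$, and the closed set $\varphi(E_d(X))$ contains $E_d(Y)$. It follows that $E_d(Y)^{(k)}\subseteq\varphi(E_d(X)^{(k)})$ for all $k$. So for each $d$, every $\eta$ has a preimage $\xi$ with $\rho_d(\xi)\ge\rho_d(\eta)$. This gives (C1). It also gives (C2), with $\mu$ the restriction of $\varphi$ to $M(X)\cap\varphi^{-1}(M(Y))$. □

### 2.2 Absorbing extra words

The first lemma removes a bounded surplus of words by shifting along infinite rays. This idea is familiar from bi-Lipschitz equivalences of trees and of non-amenable graphs [Pap95, Why99]. Here the result must be finite-state, and isolated ends must also be handled.

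**Lemma 2.3.** *If $Y\subseteq X$ and $\partial X=\partial Y$, then $X\succeq Y$.*

*Proof:* Take a complete deterministic automaton with $n$ states that recognizes $X$ and $Y$ with two sets of final states. Let $T$ be the tree of finite prefixes of ends. Membership of a word in $T$ depends only on its state. The *foot* of $x\in X$ is its longest prefix in $T$, and $x$ exceeds its foot by at most $n$ letters. A node of $T$ is *occupied* if it is the foot of a word of $Y$. It is *linear* if it is a prefix of exactly one end. These two properties also depend only on the state.

*Rays.* Every node has an occupied proper extension. For each state of a node, choose a shortest non-empty word leading to an occupied node, and call its first letter *preferred*. A *ray* starts at the root or at a node entered by a non-preferred letter, and then follows preferred letters forever.

The rays partition $T$. One of the $n$ nodes that follow any node on its ray is occupied. Starting from a non-linear node, its ray reaches a node with several children in $T$ in fewer than $n$ steps.

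*The bijection.* We assign each $x\in X$ to a ray. If $x\in Y$, or if the foot of $x$ is linear, we take the ray containing the foot. Otherwise we follow this ray from the foot to the first node with several children in $T$. We assign $x$ to the ray starting at the least non-preferred one of these children, and say that $x$ is *handed* to that ray.

For each ray, the *$X$-list* enumerates the words assigned to it. Handed words come first. The others are ordered by the length of their foot, and all ties are broken lexicographically. The *$Y$-list* is the sublist of words in $Y$. Both lists are infinite. Let $f$ send the $i$-th word of each $X$-list to the $i$-th word of the corresponding $Y$-list. Then $f$ is a bijection from $X$ onto $Y$.

*Rationality.* Write the first node of a ray as $ts$ with $|s|=n$, or with $t=\varepsilon$ if this node is shorter than $n$. Every word assigned to the ray begins with $t$. After deleting $t$, the two lists depend only on $s$ and on the state of $t$.

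The ray follows an infinite word $t\alpha\beta^\omega$, where $\beta$ is a loop of the automaton. Apart from finitely many initial terms, each list therefore has the form
$$t\alpha\beta^j\gamma_1,\ \dots,\ t\alpha\beta^j\gamma_p\qquad(j=0,1,\dots).$$
Suppose the two lists have $p$ and $p'$ terms per period. With $t$ deleted, their matching is a finite union of single pairs and of relations
$$(\alpha\beta^i,\alpha\beta^{i'})\,(\beta^{p'},\beta^{p})^*\,(\gamma,\gamma').$$
Thus $f$ is a finite union of products of the identity on a regular language with a rational relation. So $f$ is rational.

*Bounded variation.* Let $\kappa$ bound the number of words with a given foot, the number of words handed to a ray, and the distance between consecutive words of a $Y$-list. Let $x,x'\in X$ with $\|x,x'\|\le k$.

If $x$ and $x'$ have a common linear prefix, they are assigned to the same ray, and their ranks differ by at most $\kappa(k+1)$. Hence $\|f(x),f(x')\|\le\kappa^2(k+1)$.

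Otherwise each of them has at most $k$ linear prefixes, and it suffices to bound $\|x,f(x)\|$ in terms of $k$. If $x$ is handed, its rank is at most $\kappa$, so $x$ and $f(x)$ are both at bounded distance from the start of the ray. If $x$ is not handed, let $y$ be the first word of the $Y$-list whose foot is at least as long as that of $x$. Then $\|x,y\|\le3n$. The rank of $x$ in the $X$-list and the rank of $y$ in the $Y$-list differ by at most $\kappa(k+2)$. Hence $\|y,f(x)\|\le\kappa^2(k+2)$.

By Choffrut's theorem, $f$ is subsequential. □

**Corollary 2.4.** *If there is a bounded-to-one subsequential surjection $h:X\to Y$, then $X\succeq Y$.*

*Proof:* Repeated use of the cross-section theorem partitions $X$ into finitely many regular sets $X_1,\dots,X_k$ on each of which $h$ is injective, with $h(X_1)=Y$. Map $x\in X_i$ to $h(x)\#^{i-1}$, where $\#$ is a new letter. This is a subsequential injection. Its image is regular, contains $Y$, and has the same ends as $Y$. We conclude by Lemma 2.3. □

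**Proposition 2.5.** *Let $\deg X\le\deg Y$. Let $X_0\subseteq X$ be regular, and let $g:X_0\to Y$ be a subsequential bijection. Assume that $\deg\xi\le\deg\bar g(\xi)$ for every $\xi\in\partial X_0$, where $\deg\xi$ is taken in $X$. Then $X\succeq Y$.*

*Proof:* We extend $g$ to a bounded-to-one subsequential map from $X$ to $Y$. We begin with two ways of mapping a regular language $Z$ into the language accepted from a state $r$ of the automaton of $Y$.

(a) Suppose $\deg r=\infty$. Let $s$ lead from $r$ to a state of a fat component. Let $v_0\ne v_1$ be loops of equal length at this state, and let $s'$ lead from it to a final state. Encode the letters of $Z$ by distinct non-empty bit strings of equal length, and write the two bits as $v_0v_0$ and $v_0v_1$. Map $z$ to
$$s\,v_1v_1\,\mathrm{code}(z)\,s'.$$
This is a subsequential injection. No image is a proper suffix of another, since $v_1v_1$ would then coincide with one of the two blocks $v_0v_0$, $v_0v_1$.

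(b) Suppose $\deg Z\le j<\infty$, and take a chain of length $j$ from $r$. It gives a language $u_0v_1^*u_1\cdots v_j^*u_j$ accepted from $r$, where $v_i$ is a non-empty loop in the $i$-th component. Let $n_i$ count the transitions that the run of $z$, in the automaton of $Z$, takes inside the $i$-th component it visits. Put $n_i=0$ if there is no such component. Map $z$ to $u_0v_1^{n_1}u_1\cdots v_j^{n_j}u_j$.

This map is subsequential. The image determines the numbers $n_i$. Since the components for $Z$ are thin, $z$ is determined by these numbers and by its transitions between strongly connected components. So the map is bounded-to-one.

Now take a trim transducer for $g$ whose state $q$ after reading $u$ determines two other states: the state $p$ reached by $u$ in the automaton of $X$, and the state $r$ reached by $\mathrm{out}(u)$ in the automaton of $Y$. Call $u$ *cyclic* if $q$ carries a non-empty loop $\beta$. In that case $u\beta^\omega$ lies in the component of $p$, and its image lies in the component of $r$. Hence $\deg p\le\deg r$.

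Let $Z_0$ be the set of words of $X\setminus X_0$ with no cyclic prefix. Since $\deg Z_0\le\deg Y$, either (a) or (b) gives a bounded-to-one subsequential map $\iota_0:Z_0\to Y$.

Write each other word of $X\setminus X_0$ as $uz$, where $u$ is its longest cyclic prefix. The possible suffixes $z$ form a regular language $Z_q$ depending only on the state $q$ of $u$. We define a map $\iota_q$ from $Z_q$ into the language accepted from $r$.

If $\deg r=\infty$, we use (a). Otherwise the component of $p$ is thin. A non-empty $z\in Z_q$ cannot begin with the first letter of $\beta$, by maximality of $u$. So it leaves the component of $p$ at once, and $\deg Z_q\le\deg r-1$. We then use (b), with a chain of length $\deg r-1$ that excludes the component of $r$.

In both cases, a word $y\in Y$ has boundedly many factorizations $y=ow$ in which $o$ leads to $r$ and $w\in\iota_q(Z_q)$. In case (a) there is at most one. In case (b) the cut is within $|u_0|$ letters of the last position where the run of $y$ is in the component of $r$.

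Define $h=g$ on $X_0$, $h=\iota_0$ on $Z_0$, and $h(uz)=\mathrm{out}(u)\,\iota_q(z)$ on the remaining words. By the preceding paragraph and (1), $h$ is a bounded-to-one surjection from $X$ onto $Y$.

To compute $h$, simulate the transducer of $g$, storing the input and withholding the output since the last cyclic prefix (or since the beginning, if there is none yet). These words have bounded length. If the simulation blocks or ends in a non-final state, discard the withheld output and run $\iota_q$, or $\iota_0$, on the stored and remaining input. Thus $h$ is subsequential, and Corollary 2.4 applies. □

### 2.3 From the criterion to a bijection

**Proposition 2.6.** *If the criterion holds, then $X\succeq Y$.*

*Proof:* We construct $X_0$ and $g$ as in Proposition 2.5.

*Pieces of $Y$.* Group the words of $Y$ by their final state and their sequence of transitions between strongly connected components. This partitions $Y$ into finitely many regular *pieces* $Y_1,\dots,Y_S$.

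Fix a piece $Y_s$, and let $C_1,\dots,C_m$ be the components it visits. Let $d$ be the number of those of finite degree, and put $j=m-d+1$. They are $C_j,\dots,C_m$, and they are thin. Hence
$$Y_s=P\,v_j^*u_j\cdots v_m^*u_m$$
with unique factorizations. Here $v_i$ labels the cycle $C_i$ from its entry state, and $P$ is the regular set of prefixes that end on entering $C_j$. If $d=0$, then $P=Y_s$. If all the $C_i$ are thin, we similarly have
$$Y_s=u_0v_1^*u_1\cdots v_m^*u_m.\tag{2}$$

Suppose $d\ge1$. Since $d\le\deg C_j<\infty$, the chain $C_1,\dots,C_j$ extends to a $d$-chain. Therefore
$$j\le\rho_d(C_1)\le\rho_d(Y)\le\rho_d(X),\tag{3}$$
and (2) holds whenever $\rho_d(X)<\infty$.

*Bases in $X$.* In each component of the automaton of $X$, fix a state and a simple cycle $c$ at that state. A *base* is an end $zc^\omega$, where $z$ leads to the fixed state. We take $z$ shortest for the given end. Every end lying in a thin component is a base.

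For a chain of components $D_i$, we write $c_i$ for the fixed cycle of $D_i$. We write $w_i$ for a shortest word from the fixed state of $D_i$ to that of the next component, or to a final state if $D_i$ is the last. No $w_i$ begins with $c_i$. Except possibly the last, no $w_i$ is a prefix of $c_i$. So a transducer can parse a product of factors $c_i^*w_i$ with a bounded delay.

For each piece we now choose a base $zc^\omega$, a regular language $W_s$ accepted from its fixed state, and a subsequential injection $g_s$ on $W_s$. No word of $W_s$ will begin with $c$. By (3), the following cases are exhaustive.

1. *Either $d=0$ and $\deg X=\infty$, or $d\ge1$ and $\rho_d(X)=\infty$.* Choose the base in a fat component from which there is a chain $D_j,\dots,D_m$ with degrees $d,\dots,1$. This chain is empty if $d=0$. The fixed state has a loop $c'$ incomparable with $c$ in the prefix order. Encode the letters of $Y$ and a new letter $\#$ by distinct bit strings of equal length, writing the bits as $c$ and $c'$. Put
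$$W_s=c'\,\mathrm{code}(P\#)\,w\,c_j^*w_j\cdots c_m^*w_m,$$
where $w$ leads to the fixed state of $D_j$, or to a final state if $d=0$. The map $g_s$ decodes the word of $P$ and transfers the exponent of each $c_i$ to $v_i$. Its image is $Y_s$.

2. *$d=0$ and $\deg X<\infty$.* Then $\deg Y<\infty$, so $Y_s$ is a single word. Choose any base. Let $W_s$ consist of one shortest word accepted from its fixed state, and map it to the word of $Y_s$.

3. *$d\ge1$ and $j<\rho_d(X)<\infty$.* Take a $d$-chain $D_0,\dots,D_j$, and continue it by components $D_{j+1},\dots,D_m$ with degrees $d-1,\dots,1$. Choose the base in $D_0$ and put $W_s=w_0c_1^*w_1\cdots c_m^*w_m$. Transferring exponents maps $W_s$ onto the language (2).

4. *$d\ge1$ and $j=\rho_d(X)$.* By (3), $d$ is critical and $\eta=u_0v_1^\omega$ belongs to $M_d(Y)$. By (C2), we can choose as base an end $\xi\in M_d(X)$ with $\mu(\xi)=\eta$. Its component $D_1$ begins a $d$-chain $D_1,\dots,D_j$, which we continue as in case 3. Put $W_s=w_1c_2^*w_2\cdots c_m^*w_m$. Transferring exponents maps $W_s$ onto $u_1v_2^*u_2\cdots v_m^*u_m$.

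Whenever $D_i$ is defined and $i\ge1$, we have
$$\deg D_i\le\deg C_i.\tag{4}$$
Indeed $\deg C_i=\infty$ for $i<j$, while $\deg D_i=m-i+1\le\deg C_i$ for $i\ge j$.

*Assembling the pieces.* Choose $N$ such that the words $zc^N$ of distinct chosen bases are incomparable. With $zc^\omega$ the base of piece $s$ and $w\in W_s$, set
$$g(zc^{N+s}w)=g_s(w)\quad\text{in cases 1, 2 and 3},$$
$$g(zc^{N+s+Sn}w)=u_0v_1^n\,g_s(w)\quad\text{for all }n\ge0\text{ in case 4}.$$
Let $X_0\subseteq X$ be the set of these input words. An input determines its base and the exponent of $c$, hence also $s$, $n$ and $w$. So $g$ is a well-defined bijection from $X_0$ onto $Y$.

All pieces of case 4 with the same base $\xi$ have the same $\eta=\mu(\xi)$, hence the same $u_0$ and $v_1$. A transducer for $g$ can therefore identify the base and count the factors $c$ as follows. It outputs $u_0v_1$ after $N+S+1$ factors, and $v_1$ after every further $S$ factors. When the factors stop, it knows $s$ and runs $g_s$, first writing $u_0$ if the piece is in case 4 and $n=0$. Thus $g$ is subsequential.

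It remains to compare degrees. An end of $X_0$ is a base of case 4, or has the form $zc^k\zeta$ with $\zeta\in\partial W_s$. If it stays in the encoded part of case 1, its image lies in one of $C_1,\dots,C_{j-1}$, which have infinite degree. In all other cases it lies in some $D_i$ with $i\ge1$ and its image lies in $C_i$, so (4) applies. Proposition 2.5 gives $X\succeq Y$. □

Propositions 2.1, 2.2 and 2.6 give the characterization.

**Theorem 2.7.** *For infinite regular languages $X$ and $Y$, the following are equivalent:*

1. *There is a subsequential bijection from $X$ onto $Y$.*
2. *There is a continuous finite-to-one surjection from $\partial X$ onto $\partial Y$.*
3. *Conditions (C1) and (C2) hold.*

### 2.4 Complexity

**Theorem 2.8.** *Given deterministic automata for two languages, deciding whether there is a subsequential bijection from the first onto the second is NP-complete.*

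*Proof:* Finite languages are handled by counting paths. The degrees and the values $\rho_d$ are computed in polynomial time, and $\rho_d$ vanishes when $d$ exceeds the number of states. This decides (C1).

Membership of an end in $M_d$ depends only on its component. Let $D$ range over the components containing ends of $M(X)$, and $C$ over those containing ends of $M(Y)$. The numbers $N_D$ and $N_C$ of ends lying in them are computed in binary by counting entry paths.

Call a set $J$ of components $D$ *sufficient for $C$* if, whenever $d$ is critical and the ends of $C$ belong to $M_d(Y)$, the ends of some $D\in J$ belong to $M_d(X)$. In (C2), an end of $Y$ never needs two preimages from the same component. So (C2) holds if and only if there are natural numbers $n_{C,J}$, for $J$ sufficient for $C$, such that
$$\sum_Jn_{C,J}=N_C\ \text{ for all }C,\qquad\sum_{C,\ J\ni D}n_{C,J}\le N_D\ \text{ for all }D.$$
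By [ES06], a non-negative integer combination of vectors of $\{0,1\}^k$ is also such a combination of at most $2k\log_2(4k)$ of these vectors. We may therefore guess a solution with polynomially many non-zero entries, and the problem is in NP.

For hardness we use Set Splitting [GJ79]. Given non-empty sets $S_1,\dots,S_n\subseteq\{1,\dots,k\}$, it asks for a 2-colouring in which each $S_d$ meets both colours. Let $+$ and $\sum$ denote union after prefixing the summands by distinct new letters. With $B=\{0,1\}^*$, define
$$\Omega(Z)=a^*(bZ\cup cB),\qquad G_d=\Omega^{2(n-d)}\big((a^*b)^d\big),\qquad H_I=\Omega\Big(\sum_{d\in I}G_d\Big).$$
Then $\rho_e(G_d)=2n-d-e+1$ for $e\le d$, and $\rho_e(G_d)=0$ for $e>d$. So for $e\le n$ we have $\rho_e(H_I)\le2(n-e)+2$, with equality exactly when $e\in I$. In that case only the end $a^\omega$ attains this value. Put
$$X=\sum_{i=1}^kH_{\{d\,\mid\,i\in S_d\}},\qquad Y=H_{\{1,\dots,n\}}+H_{\{1,\dots,n\}}.$$
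These languages have deterministic automata of polynomial size. Condition (C1) holds, and the critical values are $1,\dots,n$. The set $M_d(X)$ is a copy of $S_d$, and all the sets $M_d(Y)$ consist of the same two ends. Hence (C2) holds exactly when the required colouring exists. □

## 3 Sequential bijections

A map is *monotone* if $u\le v$ implies $f(u)\le f(v)$. Sequential functions are monotone. In this chapter we show that a monotone bijection between prefix-closed languages can be forced to simulate a counter machine.

### 3.1 Trees and schedules

A *tree* is a non-empty prefix-closed language. We describe trees by finitely many *types*, each with a list of child types, and a root type. The $i$-th child of a node $x$ is the word $xi$. Such a tree is a regular language. It is *labelled* if each type carries a label.

Let $f:X\to Y$ be a monotone bijection between trees. For $y\in Y$, the set $U(y)=\{x\mid y\le f(x)\}$ is closed under taking descendants. The *stock* $\mathrm{St}(y)$ is the set of its minimal nodes. We say that $x=f^{-1}(y)$ is *spent* at $y$. Then $\mathrm{St}(\varepsilon)=\{\varepsilon\}$, and:

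**(S)** The node $x$ spent at $y$ belongs to $\mathrm{St}(y)$. The stocks of the children of $y$ partition the set obtained from $\mathrm{St}(y)$ by replacing $x$ with its children.

Indeed, a proper ancestor of $x$ in $U(y)$ would also be mapped to $y$. Moreover $U(y)\setminus\{x\}$ is the disjoint union of the sets $U(y')$ over the children $y'$ of $y$.

Conversely, a *schedule* assigns to every $y\in Y$ a stock, given as a list of nodes of $X$, and a spent node, such that $\mathrm{St}(\varepsilon)=\{\varepsilon\}$ and (S) holds. It is *fair* if no node stays in stock forever along a branch of $Y$. It is *finite-state* if each $y$ carries one of finitely many states, which determines:

* the type of $y$, the list of types in its stock, and the position of the spent node;
* the states of the children of $y$, and the way their lists are formed.

**Lemma 3.1.** *For a fair finite-state schedule, the map sending each node to the place where it is spent is a sequential bijection from $X$ onto $Y$.*

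*Proof:* By induction on its depth, each node of $X$ is spent exactly once. Each node of $Y$ spends exactly one node. So the map $f$ is a bijection, and $f(\varepsilon)=\varepsilon$.

The child $xi$ is carried along a path of $Y$ from $f(x)$ to $f(xi)$. This path, and the state at its end, depend only on $i$ and on the state at $f(x)$. These data are the transitions of a sequential transducer for $f$. □

Labels can be encoded in the shape of a tree. For a tree $X$ labelled in $\{1,\dots,\ell\}$, take new letters $a,b$. Obtain $\widehat X$ by attaching two paths to every node $x$ with label $j$:
$$xa,\dots,xa^j\qquad\text{and}\qquad xb,\dots,xb^{2\ell+1-j}.$$

**Lemma 3.2.** *Every monotone bijection $\widehat X\to\widehat Y$ restricts to a label-preserving bijection $X\to Y$. Every label-preserving sequential bijection $X\to Y$ extends to a sequential bijection $\widehat X\to\widehat Y$.*

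*Proof:* For the second statement, copy the new letters.

For the first, the subtree at an original node has more than $2\ell$ nodes, while a new path has at most $2\ell$. So original nodes are mapped to original nodes, and the stocks of new nodes contain only new nodes.

We show by induction that the stock of an original node $y$ contains only original nodes. This holds at the root. Assume it for $y$, and let $x$ be spent at $y$. The only new nodes to distribute are $xa$ and $xb$. The stocks of $ya$ and $yb$ are non-empty, so they are $\{xa\}$ and $\{xb\}$ in some order. The other children receive only original nodes, which completes the induction.

It also follows that the two paths at $x$ are mapped bijectively onto the two paths at $y$. Comparing the shorter ones shows that $x$ and $y$ have the same label. □

### 3.2 Branching counter systems

We use a lossy variant of branching vector addition systems [VG05]. A *system* has finitely many states, counters and rules $(q,\delta,q_1,q_2)$, where $\delta$ is an integer vector with all entries at least $-1$. A *configuration* is a state together with a vector of natural numbers, viewed as tokens in the counters. We identify a counter with its unit vector.

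A *run* labels the infinite binary tree by configurations. A node $(q,v)$ must have children $(q_1,v_1)$ and $(q_2,v_2)$ such that $v_1+v_2\le v+\delta$ for some rule $(q,\delta,q_1,q_2)$.

In the next lemma, a machine is restarted repeatedly with a budget that cannot increase, so that it eventually runs without error. This technique is used by Mayr [May03] for lossy counter machines. Here the restarts are placed on side branches.

**Lemma 3.3.** *From a deterministic counter machine $\mathcal M$, started with empty counters, one can construct a system with states $\mathsf{start}$ and $\mathsf{idle}$, a counter $\mathsf t$ and the rule $(\mathsf{idle},0,\mathsf{idle},\mathsf{idle})$, such that:*

1. *If $\mathcal M$ halts, then for some $n\ge1$ there is a run from $(\mathsf{start},n\mathsf t)$ with finitely many distinct configurations.*
2. *If there is a run from $(\mathsf{start},v)$ for some $v$, then $\mathcal M$ halts.*

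*Proof:* Add to $\mathcal M$ a counter that counts its steps, and let the halting state loop without changing the counters. The computation is then infinite, and its counters are bounded exactly when the original machine halts. Let the counters be $1,\dots,h$. We add a reserve counter $0$, a counter $t$ and a state $q_*$.

A *move* $\theta=(q,i,i',\phi,q')$ goes from state $q$ to state $q'$. It sends one token from counter $i$ to counter $i'$, and every other token from its counter $j$ to $\phi(j)$. Here $\phi$ is a partial map. The move is *enabled* if counter $i$ is non-empty and all the other tokens are in the domain of $\phi$. With $\mathrm{id}$ the identity on $\{0,\dots,h\}$, we take these moves:

* $(q_*,t,0,\{t\mapsto0\},q_0)$, where $q_0$ is the initial state of $\mathcal M$;
* $(q,0,i,\mathrm{id},q')$ for an increment of $i$, and $(q,i,0,\mathrm{id},q')$ for a decrement;
* $(q,0,0,\mathrm{id}|_{j\ne i},q')$ for a successful zero test of $i$;
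* $(q,0,0,\mathrm{id},q)$ for the halting state.

There is an infinite sequence of moves from $(q_*,nt)$ for some $n$ if and only if $\mathcal M$ halts.

The system has two *banks* of counters, with a copy $j^b$ of each counter $j$ for $b\in\{0,1\}$. Its states are $\mathsf{idle}$ and the pairs $(q,b)$ and $(\theta,b)$. Put $\mathsf{start}=(q_*,0)$ and $\mathsf t=t^0$. For each move $\theta=(q,i,i',\phi,q')$, each $b$ and each $j\in\mathrm{dom}\,\phi$, with $\bar b=1-b$, we add the following rules.

| Rule | Source | Vector | Targets |
|---|---|---|---|
| opening | $(q,b)$ | $-i^b+(i')^{\bar b}+t^{\bar b}$ | $(\theta,b)$, $\mathsf{idle}$ |
| transfer | $(\theta,b)$ | $-j^b+\phi(j)^{\bar b}+t^{\bar b}$ | $(\theta,b)$, $\mathsf{idle}$ |
| closing | $(\theta,b)$ | $0$ | $(q',\bar b)$, $(q_*,\bar b)$ |

Suppose $\mathcal M$ halts, and take $n$ large enough. Simulate each move by transferring all $n$ tokens, giving nothing to the idle children. At the closing rule, give the result of the move to the first child and the $n$ tokens of $t^{\bar b}$ to the second, where the simulation restarts. No configuration has more than $2n$ tokens. This proves the first claim.

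Now take any run from $(\mathsf{start},v)$. Call a node *main* if its state has the form $(q,b)$. From a main node with $n$ tokens, follow the non-idle children. Each opening or transfer rule removes a token from bank $b$, and none adds a token to it. So a closing rule occurs after $m\le n$ such rules. Its two children are main nodes, which we call the *successors*. Together they have at most $n+m\le2n$ tokens.

Let $n$ be the least number of tokens at a main node, and call a main node *tight* if it has $n$ tokens. At a tight node the inequalities above are equalities. Hence both successors are tight, all $n$ tokens are transferred from bank $b$, and none is lost. In particular the chosen move is enabled. If $v'$ is its result, the vectors of the two successors add up to $v'+nt$ in bank $\bar b$.

The first successor is tight, so some move is enabled there. Its machine state is not $q_*$, so it has no token in $t$. As it has $n$ tokens, its vector is $v'$. The second successor therefore represents $(q_*,nt)$. Starting from this node and repeatedly taking first successors, we obtain an infinite sequence of moves. Hence $\mathcal M$ halts. □

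### 3.3 From counter systems to trees

We encode the states of the system as tokens. The *places* $p_1,\dots,p_k$ are its counters and the pairs $\langle q,\pi\rangle$, where $q$ is a state of the system and $\pi\in\{0,1\}$. Let $\Delta$ be the set of vectors
$$\delta-\langle q,\pi\rangle+\langle q_1,1-\pi\rangle+\langle q_2,1-\pi\rangle$$
for all rules $(q,\delta,q_1,q_2)$ and both values of $\pi$. Their entries are at least $-1$, and each is negative on exactly one state place.

The labels are $\mathsf s,\mathsf g,\mathsf e,\mathsf r,p_1,\dots,p_k$. We write $[\lambda]$ for a leaf labelled $\lambda$. We write $[\mathsf{idle}]$ and $[\mathsf{start}]$ for the leaves of the places $\langle\mathsf{idle},0\rangle$ and $\langle\mathsf{start},0\rangle$. The tree $X$ has root type $A_0$ and, besides these leaves, the following types.

| Type | Label | Children |
|---|---|---|
| $A_0$ | $\mathsf s$ | $A_*,\ A,\ G,\ [\mathsf{idle}],\ [\mathsf t]$ |
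| $A$ | $\mathsf s$ | $A,\ G,\ [\mathsf{idle}],\ [\mathsf t]$ |
| $A_*$ | $\mathsf s$ | $G,\ [\mathsf{start}]$ |
| $G$ | $\mathsf g$ | $G,\ G,\ E$, and one $R_\gamma$ for each $\gamma\in\Delta$ |
| $R_\gamma$ | $\mathsf r$ | $\gamma_i+1$ copies of $[p_i]$, for each $i$ |
| $E$ | $\mathsf e$ | $E,\ [\mathsf r],\ [p_1],\dots,[p_k]$ |

The tree $Y$ has an infinite *spine* of nodes labelled $\mathsf s$, starting at its root. Each spine node has one further child, which begins a work block.

* A *work block* is a path labelled $\mathsf g,\mathsf r,p_1,\dots,p_k$. Its last node has three children, which begin two work blocks and one waste block.
* A *waste block* is a path labelled $\mathsf e,\mathsf r,p_1,\dots,p_k$. Its last node has one child, which begins a waste block.

**Proposition 3.4.** *If $\mathcal M$ halts, there is a label-preserving sequential bijection from $X$ onto $Y$. If there is a label-preserving monotone bijection from $X$ onto $Y$, then $\mathcal M$ halts.*

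*Proof:* Assume first that a label-preserving monotone bijection exists. For a work block, let $v\in\mathbb N^k$ count the leaves of each place in the stock of its first node. This node spends a node of type $G$. The next node cannot spend a leaf $[\mathsf r]$, because the parent of such a leaf is spent in a waste block, and no waste block is above a work block. So it spends some $R_\gamma$. The rest of the block spends one leaf of each place. By (S), the vectors of the two following work blocks satisfy
$$v_1+v_2\le v+\gamma.$$

Since $\gamma$ is negative on a state place, every work block receives at least one state leaf. If it receives exactly one, say of place $\langle q,\pi\rangle$, then $\gamma$ comes from a rule with source $q$. In that case $v+\gamma$ has exactly two state tokens, namely the targets of the rule. Each of the two following work blocks receives one of them. So a work block with a single state leaf yields a run of the system from that state.

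The unique node of type $A_*$ is spent at some spine node, say the $n$-th. The first $n$ spine nodes then supply $n-1$ leaves $[\mathsf{idle}]$, one leaf $[\mathsf{start}]$, and no other state leaf. One of the $n$ attached work blocks receives no leaf $[\mathsf{idle}]$. Its only state leaf is $[\mathsf{start}]$, and $\mathcal M$ halts by Lemma 3.3.

Conversely, assume that $\mathcal M$ halts. Take $n$ and the finite set of configurations of the run given by Lemma 3.3, and add $(\mathsf{idle},0)$ and $(\mathsf{idle},\mathsf t)$. For each configuration in this set, fix an applicable rule and a pair of children in the set. We describe a schedule. New nodes are always appended to the stock, and relative order is preserved when a stock is divided.

*On the spine,* the first $n$ nodes spend $A_0,A,\dots,A$. Each gives $G$ and $[\mathsf{idle}]$ to its work block and passes the rest along the spine. The next node spends $A_*$. It gives $G$, $[\mathsf{start}]$ and the $n$ accumulated leaves $[\mathsf t]$ to its work block. Every later node spends $A$, and gives $G$, $[\mathsf{idle}]$ and $[\mathsf t]$ to its work block.

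*A work block* receives one $G$ and the leaves representing a configuration, with some parity $\pi$. It spends $G$, then the node $R_\gamma$ of the fixed rule and parity, then the oldest leaf of each place. Such a leaf exists since $v_i+\gamma_i+1\ge1$. Each following work block receives one $G$ and the leaves representing the corresponding child configuration. Everything else goes to the waste block, which thus receives one $E$ and boundedly many roots of finite subtrees.

*A waste block* spends $E$, and then the oldest node with each of the labels $\mathsf r,p_1,\dots,p_k$. These nodes exist, since $E$ has just supplied one of each. The block adds $k+1$ leaves and spends $k+1$ nodes of finite subtrees. So the total size of the finite subtrees in stock is the same at the start of the next waste block.

The stocks are bounded, and the schedule is finite-state. It is also fair. Nodes of types $A_0,A,A_*,G,E$ are spent after a bounded delay, and no node stays on the spine forever. A node $R_\gamma$ is spent at once or enters a waste block. After that, each block traversed by a node spends either this node or an older one with the same label. Lemma 3.1 gives the required bijection. □

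**Theorem 3.5.** *It is undecidable, given two prefix-closed regular languages, whether there is a sequential bijection from the first onto the second. The same holds for bijections in any class of monotone maps that contains the sequential functions.*

*Proof:* The languages $\widehat X$ and $\widehat Y$ are prefix-closed, regular and computable from $\mathcal M$. By Proposition 3.4 and Lemma 3.2, there is a sequential bijection from $\widehat X$ onto $\widehat Y$ if $\mathcal M$ halts, and no monotone one otherwise. The halting problem for counter machines is undecidable [Min67]. □

## 4 Examples and remarks

### 4.1 The three models

**Example 4.1.** The languages $B$ and $B\cup a^*$ of Example 1.1 are in rational bijection by [MN80]. Theorem 2.7 gives $B\cup a^*\succeq B$. There is no subsequential bijection in the other direction, since $\rho_1(B)<\rho_1(B\cup a^*)$.

**Example 4.2.** Theorem 2.7 gives $\{0,1\}^*\succeq\{0,1,2\}^*$. No such bijection is sequential: by (S), the two children of the root would have to fill three non-empty disjoint stocks.

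**Example 4.3.** Condition (C2) cannot be replaced by the inequalities $|M_d(X)|\ge|M_d(Y)|$. Apply the reduction of Theorem 2.8 to the sets $\{1,2\}$, $\{2,3\}$ and $\{1,3\}$. Every set $M_d$ then has two elements, but no splitting exists.

### 4.2 Restricted instances

*Remark 4.4.* The sequential problem is undecidable for regular languages over two letters. Encode the letters of $\widehat X$ and $\widehat Y$ by bit strings of equal length. This preserves and reflects the prefix order, and it carries sequential bijections to sequential bijections.

*Remark 4.5.* The sequential problem is decidable when the source $X$ is an infinite prefix code. In a trim transducer with domain $X$, final states have no outgoing transitions. The initial and terminal outputs can then be moved to the first and last transitions, so Theorem 2.7 applies.

## Conclusion

For subsequential functions, the existence of a bijection between infinite regular languages depends only on the topology of their adherences, and deciding it is NP-complete. For sequential functions it is undecidable. Together with the theorem of Maurer and Nivat, this settles the decidability of the question for the three classical models of one-way transducers.

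Both languages in our undecidable instances grow exponentially, and both depend on the counter machine. We do not know whether the sequential problem is decidable for languages of polynomial growth, or when one of the two languages is fixed.
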